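\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defini}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\smallskip\noindent\underline{\emph{Step #1}}\emph{: #2.}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian width of stochastic flows: the optimal ball lemma and a
boundedness criterion for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

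\begin{document}
\maketitle

\begin{abstract}
Given an It\^o equation with Lipschitz coefficients and a bounded set $K$ of
initial points, we estimate the Gaussian width of the random set
$X_t(K)=\{X^x_t:x\in K\}$. In $\R^d$ we show that this width obeys the same
supermartingale bounds as the distance between two trajectories. As a
consequence we find the optimal exponential rate in the ball lemma for
stochastic flows, which answers a question of Scheutzow. In a Hilbert space we
consider
\[
dX_t=\big(AX_t+F(X_t)\big)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,
\]
where $A$ generates an arbitrary $C_0$--semigroup $S$. We prove that
$x\mapsto X^x_t$ has a version which is bounded on bounded sets, for all $t>0$
and all Lipschitz $F$ and $\sigma$, if and only if
$\int_0^1\|S(t)\|_{HS}^2\,dt<\infty$. In that case the version is even compact.
The positive result also covers systems of heat equations with merely Lipschitz
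coefficients, driven by space--time white noise. The proofs replace chaining by
a Gaussian comparison with a linear equation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

In this paper we determine how large the image of a bounded set under the
solution map of an It\^o equation can be. Such estimates are the starting point
for the study of dispersion by random flows and of random attractors; see, for
instance, \cite{CSS,DS,Fl,Ku,LS,Sc}. They are usually obtained by bounding the
moments of $|X^x_t-X^y_t|$ and applying Kolmogorov's test, or another chaining
argument. The cost of this step grows with the dimension of the set of initial
points, and for a ball of an infinite--dimensional space it gives nothing. We
avoid this step, and obtain a sharp result in each of the two settings.

We first consider the flow $\phi$ of a Kunita type equation in $\R^d$, $d\ge2$,
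\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+M(dt,X_t).
\end{equation}
Here $b$ is $L$--Lipschitz in space and $M$ is a field of continuous
martingales. The matrix
$\A(t,x,y)=\frac d{dt}\langle M(\cdot,x)-M(\cdot,y)\rangle_t$ is assumed to
have operator norm at most $a^2|x-y|^2$, where $a>0$. Put
$\Lambda=L+(d-1)a^2/2$. The \emph{ball lemma} estimates the probability that an
exponentially small set reaches a fixed size $u>0$ by time $T$, namely
\begin{equation}\label{pi}
\pi_T(\gamma,u)=\sup_Q\ \PP\Big(\sup_{t\le T}\diam\phi_t(Q)\ge u\Big),
\end{equation}
where $Q$ runs over the cubes of side $e^{-\gamma T}$. By chaining, Scheutzow
\cite[Section 3 and Lemma 4.1]{Sc} proved that $\pi_T$ decays exponentially if
$\gamma>\Lambda+(d-1)a^2/2$. He showed that a loss proportional to the
dimension is unavoidable for general random fields, and asked whether one can
do better for flows. He obtained an improvement for translation invariant
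Brownian flows of class $C^1$. We prove that, for every equation \eqref{sde},
\begin{equation}\label{J}
\limsup_{T\to\infty}\frac1T\log\pi_T(\gamma,u)\le-J(\gamma),\qquad
J(\gamma)=\begin{cases}
0,&\gamma\le\Lambda,\\
\gamma-\Lambda,&\Lambda\le\gamma\le\Lambda+a^2/2,\\
\dfrac{(\gamma-\Lambda+a^2/2)^2}{2a^2},&\gamma\ge\Lambda+a^2/2,
\end{cases}
\end{equation}
and that $J$ is optimal for all $d$, $a$ and $L$ (Theorem \ref{ball}).

We then turn to the stochastic evolution equation
\begin{equation}\label{see}
dX_t=\big(AX_t+F(X_t)\big)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x\in H,
\end{equation}
in a separable Hilbert space $H$, where $A$ generates a $C_0$--semigroup $S$.
It has been known since Skorokhod \cite{Sk} that $x\mapsto X^x_t$ may have no
version which is bounded on the unit ball, even if the equation is linear. We
characterize the semigroups for which this cannot happen. Denote by
$\|\cdot\|_2$ the Hilbert--Schmidt norm. Then a bounded version exists for all
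Lipschitz $F$ and $\sigma$ and all $t>0$ if and only if
\begin{equation}\label{HS}
\int_0^1\|S(t)\|_2^2\,dt<\infty
\end{equation}
(Theorem \ref{criterion}). If $-A$ is self--adjoint with eigenvalues
$0<\lambda_n\uparrow\infty$, then \eqref{HS} means
$\sum_n\lambda_n^{-1}<\infty$.

Both results come from an estimate for the \emph{Gaussian width}
$w(K)=\E\sup_{x\in K}\ip xG$, where $G$ is a standard Gaussian vector. The
next two paragraphs explain the arguments and the plan of the paper.

\paragraph{Novelty and significance of the width estimate in $\R^d$}
The width of a finite set is a function of the mutual distances of its points.
Its first and second derivatives are sums, over pairs of points, of terms with
nonnegative weights. We observe that the weights in the second derivative are
controlled by those in the first one, with the constant $d-1$. Hence a bound on
the local characteristics of each pair of trajectories passes to the width of
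the whole set without any loss, however many points the set has. This is
Theorem \ref{super}, which is stated in Section \ref{sec:main} and proved in
Section \ref{sec:proofsuper}. It needs no differentiability, no Markov property
and no invariance. The ball lemma and its optimality follow in Section
\ref{sec:proofball}.

\paragraph{Novelty and significance of the boundedness criterion}
In infinite dimensions the constant $d-1$ is useless, and the smoothing effect
of $S$ has to enter. We let the Gaussian test vector evolve backwards in time.
At each step of an Euler scheme, the Sudakov--Fernique inequality replaces the
nonlinear noise acting on the solutions by a noise acting on the test vector.
At time zero only a linear functional of the initial datum is left, and its
norm is controlled by \eqref{HS}. The result is the bound
\[
\E\,w\big(X_t(K)\big)\le C\,t^{-1/2}\diam K,
\]
in which the dimension of $K$ does not appear. The statements are in Section
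\ref{sec:see} and the proofs in Section \ref{sec:proofsee}. Two routine lemmas
are proved in the appendices. We do not claim that the version we construct is
continuous at all points simultaneously (see Remark \ref{limits}).

\begin{rem}\label{lit}
We describe the earlier work closest to Theorem \ref{criterion}. For
\emph{linear} noise coefficients, flows can be constructed by estimating the
Hilbert--Schmidt norm of the solution operator; see \cite{Sk,Fl,MZZ}. Theorem
\ref{width} extends this kind of estimate to nonlinear equations. Indeed, the
width of the image of the unit ball under a linear operator is comparable to
the Hilbert--Schmidt norm of the operator. Nonlinear coefficients have been
treated pathwise, by rough paths \cite{GT,HN} and, for space--time white noise,
by regularity structures \cite{HP}. These methods give continuity in the
initial datum, but they require several derivatives of $\sigma$. A further
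example without a bounded version is the delay equation in \cite{Mo}. We are
not aware of a published result which bounds the solution map on balls for a
general Lipschitz $\sigma$.
\end{rem}

\begin{rem}\label{credit}
Several ingredients are classical. The monotonicity of the mean width under
contractions is due to Sudakov, and to Alexander \cite{Al}, who used the first
variation as a sum over edges. The smooth maximum in Section
\ref{sec:proofsuper} is the one used by Chatterjee \cite{Ch} to prove the
Sudakov--Fernique inequality. Replacing Lipschitz maps by linear ones, one
random variable at a time, is the method behind vector contraction inequalities
\cite{Ma}. Comparisons of moments between equations with different noise
coefficients, for one initial datum, are in \cite{CFG,JKM}. For isotropic
Brownian flows, the growth of lengths and of curvature integrals of smooth
manifolds is studied in \cite{BH,VA}.
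\end{rem}

\section{Preliminaries and main results on flows in $\R^d$}\label{sec:main}

We work on a complete probability space $(\Omega,\mathcal F,\PP)$ with a
right--continuous complete filtration. Hilbert spaces are real and separable,
and their norm is denoted by $|\cdot|$. We write $\|\cdot\|$ for the operator
norm.

\begin{defini}
The \emph{Gaussian width} of a finite nonempty subset $K$ of a Hilbert space is
$w(K)=\E\max_{x\in K}\ip xG$, where $G$ is a standard Gaussian vector in a
finite--dimensional subspace containing $K$. For a general nonempty set $K$, we
let $w(K)$ be the supremum of the widths of its finite subsets.
\end{defini}

When $K$ is random, the average in this definition is taken over $G$ only. The
width does not change under translations or under taking the closure. Since
$w(\{x,y\})=|x-y|/\sqrt{2\pi}$ and $2w(K)=w(K-K)$, we have
\begin{equation}\label{wdiam}
\diam K\le\sqrt{2\pi}\,w(K),\qquad\text{and}\qquad
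w(K)\le\tfrac12\sqrt d\,\diam K\quad\text{if }K\subset\R^d .
\end{equation}
We use two classical results; see \cite[Theorem 2.2.3]{AT} or \cite{Ch} for the
first, and \cite[Theorem 3.18]{LT} for the second.

\begin{theorem}[Sudakov, Fernique]\label{SF}
\begin{enumerate}[label=(\roman*)]
\item Let $\xi,\eta$ be centered Gaussian vectors in $\R^N$ with
$\E(\xi_i-\xi_j)^2\le\E(\eta_i-\eta_j)^2$ for all $i,j$. Then
$\E\max_i(m_i+\xi_i)\le\E\max_i(m_i+\eta_i)$ for every $m\in\R^N$.
\item If $K$ contains $n$ points at mutual distance at least $\varepsilon$,
then $w(K)\ge c\,\varepsilon\sqrt{\log n}$, where $c>0$ is universal. In
particular, a set of finite width is relatively compact.
\end{enumerate}
\end{theorem}

Let $d\ge2$. For $z\in\R^d$ and a nonnegative symmetric matrix $\A$ we put
\[
\|\A\|_{z^\perp}=\max\{\ip{\A\theta}{\theta}:\ |\theta|=1,\ \ip\theta z=0\}.
\]
Our assumption involves only pairs of trajectories.

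\begin{hyp}\label{h1}
For every $x\in\R^d$ we are given a continuous semimartingale
$X^x_t=x+\int_0^tb^x_s\,ds+M^x_t$ in $\R^d$, where $M^x$ is a continuous local
martingale. For all $x,y$, the matrix bracket of $M^x-M^y$ has a density
$\A^{x,y}_t$ with respect to $dt$. There are constants $\Lambda\in\R$, $a\ge0$
and $\ell_n\ge1$ such that, for all $x,y$, the process $Z=X^x-X^y$ satisfies
$dt\otimes\PP$--a.e.
\begin{gather}
\ip{b^x-b^y}{Z}+\frac{d-1}2\,\|\A^{x,y}\|_{Z^\perp}\le\Lambda|Z|^2,
\label{trans}\\
\ip{\A^{x,y}Z}{Z}\le a^2|Z|^4,\label{long}\\
|b^x-b^y|\le\ell_n|Z|,\quad\|\A^{x,y}\|\le\ell_n|Z|^2
\qquad\text{on }\{t\vee|X^x_t|\vee|X^y_t|\le n\},\ n\ge1.\label{loc}
\end{gather}
\end{hyp}

The constants $\ell_n$ do not enter the conclusions. We write
$X_t(K)=\{X^x_t:x\in K\}$ and
\[
\Lambda_q=q\Lambda+\tfrac12q(q-1)a^2,\qquad q\ge1 .
\]

\begin{theorem}\label{super}
Assume Hypothesis \ref{h1}. Let $K\subset\R^d$ be nonempty, bounded and
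countable, and let $q\ge1$. Then $e^{-\Lambda_qt}\,w(X_t(K))^q$, $t\ge0$, is a
supermartingale. Moreover, with $c_d=\sqrt{\pi d/2}$,
\begin{equation}\label{maximal}
\PP\Big(\diam X_t(K)>r\,c_d\,e^{\Lambda_qt/q}\diam K\ \text{ for some }t\ge0\Big)
\le r^{-q},\qquad r>0 .
\end{equation}
For $q=1$ condition \eqref{long} is not needed.
\end{theorem}

In particular $\sup_te^{-\Lambda t}\diam X_t(K)<\infty$ almost surely. So, if
$\Lambda<0$, the whole set $K$ contracts at the exponential rate $\Lambda$.

We now return to \eqref{sde}, in the setting of \cite[Section 4]{Sc}. The local
characteristics of $b$ and $M$ are predictable, bounded on compact sets
uniformly in $\omega$, and satisfy the Lipschitz bounds stated after
\eqref{sde}. The equation then generates a jointly continuous flow $\phi$, see
\cite[Theorem 4.5.1]{Ku}. The processes $X^x_t=\phi_t(x)$ satisfy Hypothesis
\ref{h1}, with the same $a$ and with $\Lambda=L+(d-1)a^2/2$.

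\begin{theorem}\label{ball}
Let $d\ge2$, $L\ge0$, $a>0$ and $\gamma,u>0$. Then \eqref{J} holds for every
equation \eqref{sde}. If $\gamma\ne\Lambda$, there is a linear autonomous
equation \eqref{sde}, with the constants $L$ and $a$, for which
$T^{-1}\log\pi_T(\gamma,u)\to-J(\gamma)$.
\end{theorem}

\begin{rem}
For flows of homeomorphisms, the rate obtained in \cite[Section 3]{Sc} is
\[
\sup_{q\ge d-1}\big(q(\gamma-\Lambda)-\tfrac12q^2a^2\big)^+,\qquad
\text{while}\qquad
J(\gamma)=\sup_{q\ge1}\big(q(\gamma-\Lambda)-\tfrac12q(q-1)a^2\big)^+ .
\]
The essential difference is the range of $q$. The restriction $q\ge d-1$ is the
price of chaining on the boundary of the cube. For $L=0$, removing it lowers
the threshold for exponential decay from $(d-1)a^2$ to the optimal value
$(d-1)a^2/2$. The result for translation invariant $C^1$ flows,
\cite[Theorem 4.2]{Sc}, is expressed through a growth bound for the derivative
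of the flow. It is not contained in Theorem \ref{ball}, and it does not apply
to general equations \eqref{sde}.
\end{rem}

\section{Proof of the width estimate for flows in $\R^d$}\label{sec:proofsuper}

\subsection{A smooth approximation of the width}

Let $\mu$ be the rotation invariant measure on the unit sphere of $\R^d$ with
total mass $m_d=\E|G|$. Fix $N\ge2$. For $\mathbf x=(x_1,\dots,x_N)\in(\R^d)^N$
we have $w(\mathbf x)=\int\max_i\ip{x_i}\theta\,\mu(d\theta)$. For $\beta\ge1$
we define
\[
w_\beta(\mathbf x)=\frac1\beta\int\log\sum_{i=1}^Ne^{\beta\ip{x_i}\theta}\,\mu(d\theta),
\qquad
p_i=p_i(\mathbf x,\theta)=\frac{e^{\beta\ip{x_i}\theta}}{\sum_je^{\beta\ip{x_j}\theta}} .
\]
The function $w_\beta$ is smooth, and
\begin{equation}\label{wbeta}
w\le w_\beta\le w+\frac{m_d\log N}\beta,\qquad w_\beta\ge\frac{m_d\log N}\beta .
\end{equation}
The last bound follows from the inequality between the arithmetic and geometric
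means, since $\int\theta\,d\mu=0$. For $i<j$ we put $z_{ij}=x_i-x_j$ and
\[
c_{ij}=\frac\beta{d-1}\int p_ip_j\,d\mu\ge0,\qquad
r_{ij}=\frac\beta{d-1}\int p_ip_j\,\ip{z_{ij}}\theta\,\theta\,d\mu\in\R^d .
\]
The next lemma shows that the same weights $c_{ij}$ govern $w_\beta$ and its
first two derivatives.

\begin{lemma}\label{variation}
There is $C=C(d,N)$ such that the following holds for all
$\mathbf x,\mathbf v\in(\R^d)^N$ and $\beta\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $Dw_\beta(\mathbf x)[\mathbf v]=\sum_{i<j}\ip{c_{ij}z_{ij}-r_{ij}}{v_i-v_j}$,
and $|r_{ij}|\,|z_{ij}|\le C/\beta$.
\item $\big|\sum_{i<j}c_{ij}|z_{ij}|^2-w_\beta(\mathbf x)\big|\le C/\beta$.
\item $D^2w_\beta(\mathbf x)[\mathbf v,\mathbf v]
=\sum_{i<j}\beta\int p_ip_j\ip{v_i-v_j}\theta^2\,d\mu$.
\item If $\A$ is a nonnegative symmetric matrix with $\|\A\|\le\ell|z_{ij}|^2$,
then
\[
\beta\int p_ip_j\ip{\A\theta}\theta\,d\mu
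\le(d-1)\,c_{ij}\,\|\A\|_{z_{ij}^\perp}+C\ell/\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_ip_j\le\min(p_i,p_j)/\max(p_i,p_j)=e^{-\beta|\ip{z_{ij}}\theta|}$,
and $se^{-s}\le e^{-s/2}$ for $s\ge0$. Since $d\ge2$, we also have
$\mu(|\theta_1|\le s)\le Cs$. Therefore
\begin{equation}\label{error}
|z_{ij}|\,\beta\int p_ip_j\,|\ip{z_{ij}}\theta|\,d\mu
\le|z_{ij}|\int e^{-\beta|z_{ij}||\theta_1|/2}\,d\mu\le\frac C\beta .
\end{equation}

(i) Differentiation gives
$Dw_\beta(\mathbf x)[\mathbf v]=\int\ip{V(\theta)}\theta\,d\mu$, where
$V(\theta)=\sum_ip_iv_i$. The field $V$ is defined for all $\theta\in\R^d$, and
\[
DV(\theta)\,e=\beta\sum_{i<j}p_ip_j\,\ip{z_{ij}}e\,(v_i-v_j),\qquad e\in\R^d .
\]
The divergence theorem on the sphere states that
\[
(d-1)\int\ip V\theta\,d\mu=\int\big(\tr DV-\ip{DV\theta}\theta\big)\,d\mu .
\]
This is the formula in (i). The bound on $r_{ij}$ follows from \eqref{error}.

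(ii) By (i) with $\mathbf v=\mathbf x$, the sum in (ii) differs from
$Dw_\beta(\mathbf x)[\mathbf x]$ by at most $C/\beta$. On the other hand,
$w_\beta(\mathbf x)-Dw_\beta(\mathbf x)[\mathbf x]
=-\beta^{-1}\int\sum_ip_i\log p_i\,d\mu$ lies between $0$ and
$\beta^{-1}m_d\log N$.

(iii) The second derivative of the integrand in $w_\beta$ is $\beta$ times the
variance of the numbers $\ip{v_i}\theta$ under the weights $p_i$. This variance
equals $\sum_{i<j}p_ip_j\ip{v_i-v_j}\theta^2$.

(iv) Write $z=z_{ij}$. If $z=0$, then $\A=0$ and there is nothing to prove.
Otherwise decompose a unit vector as $\theta=\theta'+sz/|z|$ with
$\theta'\perp z$. Then
\[
\ip{\A\theta}\theta\le\|\A\|_{z^\perp}+3|s|\,\|\A\|
\le\|\A\|_{z^\perp}+3\ell\,|z|\,|\ip z\theta| ,
\]
and we conclude by \eqref{error}.
\end{proof}

\subsection{The supermartingale property}

\begin{proof}[Proof of Theorem \ref{super}]
The case of a single point is trivial. We first take
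$K=\{x_1,\dots,x_N\}$ with $N\ge2$. We write
$\mathbf X=(X^{x_1},\dots,X^{x_N})$, and we denote by $Z^{ij}$, $b^{ij}$,
$M^{ij}$ the differences of the corresponding processes. We also put
$\A^{ij}=\A^{x_i,x_j}$. For $n>\max_i|x_i|$ let
\[
\tau_n=n\wedge\inf\{t:\max_i|X^{x_i}_t|\ge n\}.
\]
In this proof $C$ may depend on $d,N,n,\ell_n,\Lambda,a,q$, but not on $\beta$.

\step{I}{The characteristics of $w_\beta(\mathbf X)$}
By It\^o's formula and Lemma \ref{variation} (i), (iii), we have
$dw_\beta(\mathbf X_t)=\alpha_t\,dt+dm_t$, where
\[
\alpha=\sum_{i<j}\Big(\ip{c_{ij}Z^{ij}-r_{ij}}{b^{ij}}
+\frac\beta2\int p_ip_j\ip{\A^{ij}\theta}\theta\,d\mu\Big),\qquad
dm=\sum_{i<j}\ip{c_{ij}Z^{ij}-r_{ij}}{dM^{ij}} .
\]
On $[0,\tau_n]$ we use first \eqref{loc} with Lemma \ref{variation} (i), (iv),
and then \eqref{trans} with Lemma \ref{variation} (ii). This gives
\begin{equation}\label{drift}
\alpha\le\sum_{i<j}c_{ij}\Big(\ip{Z^{ij}}{b^{ij}}
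+\frac{d-1}2\|\A^{ij}\|_{(Z^{ij})^\perp}\Big)+\frac C\beta
\le\Lambda\,w_\beta(\mathbf X)+\frac C\beta .
\end{equation}
By the Kunita--Watanabe inequality, the square root of the density of a bracket
is subadditive. Hence \eqref{long} and \eqref{loc} give, on $[0,\tau_n]$,
\begin{equation}\label{bracket}
\Big(\frac{d\langle m\rangle}{dt}\Big)^{1/2}
\le\sum_{i<j}\Big(a\,c_{ij}|Z^{ij}|^2+\sqrt{\ell_n}\,|r_{ij}|\,|Z^{ij}|\Big)
\le a\,w_\beta(\mathbf X)+\frac C\beta .
\end{equation}

\step{II}{Finite sets}
On $[0,\tau_n]$ the process $w_\beta(\mathbf X)$ is bounded uniformly in
$\beta$. By \eqref{wbeta} it also satisfies $\beta^{-1}\le Cw_\beta(\mathbf X)$.
So, by \eqref{drift} and \eqref{bracket}, the drift of $w_\beta(\mathbf X)^q$ is
at most
\[
q\,w_\beta^{q-1}\Big(\Lambda w_\beta+\frac C\beta\Big)
+\frac{q(q-1)}2\,w_\beta^{q-2}\Big(aw_\beta+\frac C\beta\Big)^2
\le\Lambda_q\,w_\beta^q+\frac C\beta .
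\]
Its stopped local martingale part has a bounded bracket. Therefore
\[
e^{-\Lambda_q(t\wedge\tau_n)}\,w_\beta(\mathbf X_{t\wedge\tau_n})^q
-C\beta^{-1}(t\wedge\tau_n)
\]
is a supermartingale. We let $\beta\to\infty$, using \eqref{wbeta}, and then
$n\to\infty$, using Fatou's lemma. It follows that
$e^{-\Lambda_qt}w(X_t(K))^q$ is a continuous nonnegative supermartingale. In
particular,
\begin{equation}\label{ville}
\PP\Big(\sup_{t\ge0}e^{-\Lambda_qt}\,w(X_t(K))^q>\rho\Big)\le\frac{w(K)^q}\rho,
\qquad\rho>0 .
\end{equation}
If $q=1$, then $\Lambda_q$ does not involve $a$, and on $[0,\tau_n]$ condition
\eqref{long} follows from \eqref{loc} with $a^2=\ell_n$. So \eqref{long} is not
needed in this case.

\step{III}{Countable sets}
Exhaust $K$ by an increasing sequence of finite sets. The supermartingale
property and \eqref{ville} pass to the limit by monotone convergence. Finally,
\eqref{maximal} follows from \eqref{wdiam} and from \eqref{ville} with
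$\rho=r^qw(K)^q$.
\end{proof}

\section{Proof of the optimal ball lemma}\label{sec:proofball}

\begin{proof}[Proof of Theorem \ref{ball}]
\step{I}{The upper bound}
Let $Q$ be a cube of side $e^{-\gamma T}$, and let $K$ be a countable dense
subset of $Q$. By continuity, $\phi_t(Q)$ and $\phi_t(K)$ have the same
diameter. Fix $q\ge1$, and note that $\Lambda_q\ge0$. We apply \eqref{maximal}
with $r=u(2c_d\sqrt d)^{-1}e^{(\gamma-\Lambda_q/q)T}$ and obtain
\[
\pi_T(\gamma,u)\le\big(2c_d\sqrt d/u\big)^q\,e^{-(q\gamma-\Lambda_q)T}.
\]
For $\gamma\ge\Lambda$ we take
$q=\max\{1,\frac12+(\gamma-\Lambda)/a^2\}$, which gives
$q\gamma-\Lambda_q=J(\gamma)$. For $\gamma\le\Lambda$ the bound \eqref{J} is
trivial.

\step{II}{The extremal equations}
Let $B$ be a $d\times d$ matrix of independent Brownian motions. Let $B'$ be an
antisymmetric matrix whose entries above the diagonal are independent Brownian
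motions, independent of $B$. For $s\in[0,1]$ consider
\[
dX_t=LX_t\,dt+a\sqrt s\,dB_t\,X_t+a\sqrt{1-s}\,dB'_t\,X_t .
\]
With $z=x-y$ we have $\A(t,x,y)=a^2\big(|z|^2I-(1-s)zz^\top\big)$. Hence this
is an equation \eqref{sde} with the constants $L$ and $a$. The difference $Z$
of two solutions satisfies
\[
d|Z|^2=\big(2L+(d-1+s)a^2\big)|Z|^2\,dt+2a\sqrt s\,|Z|^2\,d\widetilde W
\]
for a real Brownian motion $\widetilde W$. Thus
\begin{equation}\label{gbm}
|Z_t|=|Z_0|\exp\big((\Lambda-sa^2/2)\,t+a\sqrt s\,\widetilde W_t\big).
\end{equation}
We start from two adjacent vertices of $Q$, so that $|Z_0|=e^{-\gamma T}$. If
$\gamma<\Lambda$ we take $s=0$. Then $\pi_T=1$ for large $T$. If
$\gamma>\Lambda$ we take $s=\min\{1,2(\gamma-\Lambda)/a^2\}$. The Gaussian tail
asymptotics give
\[
\lim_{T\to\infty}\frac1T\log\PP(|Z_T|\ge u)
=-\frac{(\gamma-\Lambda+sa^2/2)^2}{2sa^2}=-J(\gamma).
\]
Together with Step I, this proves the theorem.
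\end{proof}

Formula \eqref{gbm} with $s=1$ also shows that $\Lambda_q$ in Theorem
\ref{super} cannot be lowered, for any $q\ge1$, even when $K$ has two points.

\section{The boundedness criterion for stochastic evolution equations}\label{sec:see}

\subsection{Equations with Lipschitz coefficients}

Let $H,U$ be Hilbert spaces, let $W$ be a cylindrical Wiener process on $U$,
and let $S$ be a $C_0$--semigroup on $H$. Fix $T>0$. To include space--time
white noise, we allow $\sigma(x)$ to take values in a Banach space $E$ in which
$H$ is continuously and densely embedded. The choice $E=H$ is allowed. We
identify $E^*$ with a subspace of $H$. We assume that, for $t>0$, the operator
$S(t)$ extends to a bounded operator from $E$ to $H$. Then $S(t)^*$ is bounded
from $H$ to $E^*$.

\begin{hyp}\label{h2}
The map $F\colon H\to H$ is Lipschitz with constant $L_F$, and
$\sigma\colon H\to\mathcal L(U,E)$. There are a nonincreasing function
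$k\colon(0,T]\to[0,\infty)$ with $\int_0^Tk(t)^2\,dt<\infty$ and a continuous
map $R\colon E^*\to\mathcal L(H)$ such that, for all $x,y\in H$, $g\in E^*$ and
$t\in(0,T]$,
\begin{gather}
\|S(t)\|_2\le k(t),\qquad\|S(t)\sigma(0)\|_2\le k(t),\qquad
\|S(t)(\sigma(x)-\sigma(y))\|_2\le k(t)|x-y|,\label{fw}\\
|(\sigma(x)-\sigma(y))^*g|\le|R(g)^*(x-y)|,\qquad
\|S(t)^*R(g)\|_2\le k(t)|g| .\label{bw}
\end{gather}
Here $|g|$ is the norm of $g$ in $H$.
\end{hyp}

Condition \eqref{fw} is the usual one for well--posedness, see
\cite[Chapter 7]{DZ}. By the contraction principle, for every $x\in H$ there is
a unique adapted $X^x\in C([0,T];L^2(\Omega;H))$ with
\begin{equation}\label{mild}
X^x_t=S(t)x+\int_0^tS(t-s)F(X^x_s)\,ds+\int_0^tS(t-s)\sigma(X^x_s)\,dW_s ,
\end{equation}
and $x\mapsto X^x$ is Lipschitz with values in that space. The same is true
without any condition on $S$ if $\sigma$ is Lipschitz with values in the space
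$\mathcal L_2(U,H)$ of Hilbert--Schmidt operators. In that case all moments of
$X^x_t$ are bounded on $[0,T]$.

We check Hypothesis \ref{h2} in two cases.

\begin{lemma}\label{examples}
Hypothesis \ref{h2} holds, for every $T>0$, in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The semigroup satisfies \eqref{HS}, and $F\colon H\to H$ and
$\sigma\colon H\to\mathcal L(U,H)$ are Lipschitz.
\item The equation is the system
\begin{equation}\label{she}
\partial_tu=\partial_y^2u+f(u)+\varsigma(u)\,\dot W,\qquad y\in(0,1),
\end{equation}
in $H=L^2((0,1);\R^m)$, with Dirichlet boundary conditions. Here $\dot W$ is an
$\R^{m'}$--valued space--time white noise, and $f\colon\R^m\to\R^m$ and
$\varsigma\colon\R^m\to\R^{m\times m'}$ are Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L_\sigma$ be the Lipschitz constant of $\sigma$. Take $E=H$,
$R(g)=L_\sigma|g|\,I$ and
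\[
k(t)=(1+L_\sigma+\|\sigma(0)\|)\sup_{t\le s\le T}\|S(s)\|_2 .
\]
By the semigroup property, $\|S(s)\|_2\le\|S(s-t)\|\,\|S(t)\|_2$ for $s\ge t$.
Together with \eqref{HS}, this shows that $k$ is finite and square integrable.
Conditions \eqref{fw} and \eqref{bw} are immediate.

(ii) Take $U=L^2((0,1);\R^{m'})$ and $E=L^1((0,1);\R^m)$. Let $\sigma(x)$ be
multiplication by $\varsigma(x(\cdot))$. Let $L_\varsigma$ be the Lipschitz
constant of $\varsigma$ for the Hilbert--Schmidt norm. For $g\in E^*=L^\infty$,
let $R(g)$ be multiplication by the scalar function $L_\varsigma|g(\cdot)|$.
Then
\[
|(\sigma(x)-\sigma(x'))^*g|^2\le L_\varsigma^2\int_0^1|g(y)|^2|x(y)-x'(y)|^2\,dy
=|R(g)^*(x-x')|^2 .
\]
The Dirichlet heat kernel satisfies
$\int_0^1\mathsf p_t(y,y')^2\,dy'=\mathsf p_{2t}(y,y)\le(8\pi t)^{-1/2}$. Hence
$S(t)$ maps $L^1$ to $L^2$. Moreover, the composition of $S(t)$ with
multiplication by a matrix function $\psi$ has Hilbert--Schmidt norm at most
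$(8\pi t)^{-1/4}\|\psi\|_{L^2}$. So the remaining bounds hold with
$k(t)=Ct^{-1/4}$.
\end{proof}

\subsection{Compact versions and the statement of the criterion}

\begin{defini}\label{version}
Fix $t>0$. A \emph{version} of the solution map at time $t$ is a map
$\widetilde X\colon\Omega\times H\to H$ such that $\widetilde X(\cdot,x)=X^x_t$
almost surely, for every $x\in H$. We call it a \emph{compact version} if, in
addition,
\begin{enumerate}
\item for every $\omega$, the map $\widetilde X(\omega,\cdot)$ sends bounded
sets to relatively compact sets;
\item for every $x\in H$, almost surely $\widetilde X(\omega,\cdot)$ is
continuous at $x$.
\end{enumerate}
\end{defini}

\begin{theorem}\label{width}
Assume Hypothesis \ref{h2}. There is $C=C(k,L_F,T)$ such that, for every
nonempty bounded countable set $K\subset H$,
\begin{equation}\label{widthbound}
\E\,w\big(X_t(K)\big)\le C\,t^{-1/2}\diam K,\qquad t\in(0,T].
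\end{equation}
For every $t\in(0,T]$ the solution map has a compact version.
\end{theorem}

By Lemma \ref{examples} (ii) we obtain the following.

\begin{corollary}\label{heat}
For all Lipschitz $f$ and $\varsigma$ and every $t>0$, the solution map of the
system \eqref{she} has a compact version on $L^2((0,1);\R^m)$.
\end{corollary}

\begin{theorem}\label{criterion}
For a $C_0$--semigroup $S$ on $H$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\int_0^1\|S(t)\|_2^2\,dt<\infty$.
\item For every $U$, all Lipschitz maps $F\colon H\to H$ and
$\sigma\colon H\to\mathcal L_2(U,H)$, and every $t>0$, the solution map of
\eqref{see} has a compact version.
\item For the same $U$, $F$, $\sigma$ and $t$, the solution map has a version
which is almost surely bounded on the unit ball.
\end{enumerate}
\end{theorem}

\begin{rem}\label{limits}
Almost surely, a compact version is continuous at every point of a given
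countable dense set, and hence on a dense $G_\delta$ subset of $H$. We do not
prove continuity everywhere, the existence of a cocycle, or a pathwise bound
which is uniform in $t$. For $m=1$, the comparison principle bounds the
solutions of \eqref{she} over an order interval of initial data. That argument
applies neither to a ball of $L^2$ nor to general systems.
\end{rem}

\section{Proof of the boundedness criterion}\label{sec:proofsee}

In Subsections \ref{sub:scheme}--\ref{sub:suff} we assume Hypothesis \ref{h2}.
For a step size $\delta>0$ we put $t_n=n\delta$ and $k_n=k(t_n)$, and we only
consider indices $n\ge1$ with $t_n\le T$. We use the following discrete
Volterra inequalities, which are proved in Appendix \ref{ap:volterra}.

\begin{lemma}\label{volterra}
Let $c,\rho\ge0$ and let $(u_n)$ be a sequence in $[0,\infty)$. There is
$C=C(k,T,c)$, independent of $\delta$, with the following properties.
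\begin{enumerate}[label=(\roman*)]
\item If $u_n\le\rho+c\,\delta\sum_{j=1}^{n-1}k_{n-j}^2u_j$ for all $n$, then
$u_n\le C\rho$.
\item If $u_n\le k_n^2+\delta\sum_{j=1}^{n-1}k_{n-j}^2u_j$ for all $n$, then
$u_n\le C/t_n$.
\item If $u_n\le\rho\,t_n^{-1/2}+c\,\delta\sum_{j=1}^{n-1}t_{n-j}^{-1/2}u_j$
for all $n$, then $u_n\le C\rho\,t_n^{-1/2}$.
\end{enumerate}
\end{lemma}

\subsection{A forward scheme and a backward chain}\label{sub:scheme}

We split each time step in two, so that all the random vectors below take
values in $H$. Put $P=S(\delta/2)$ and $\Delta_jW=W_{t_{j+1}}-W_{t_j}$. For
$x\in H$ the \emph{forward scheme} is
\begin{equation}\label{scheme}
V^x_1=Px,\qquad Y^x_j=PV^x_j,\qquad
V^x_{j+1}=PY^x_j+\delta PF(Y^x_j)+P\sigma(Y^x_j)\Delta_jW,\qquad j\ge1 .
\end{equation}
It is well defined in $L^2(\Omega;H)$ by \eqref{fw}. The sequence $(Y^x_j)$ is
the exponential Euler scheme, with drift and noise omitted in the first step.
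The next lemma is proved in Appendix \ref{ap:euler}.

\begin{lemma}\label{euler}
For every $x\in H$, we have $\max_n\E|Y^x_n-X^x_{t_n}|^2\to0$ as $\delta\to0$.
\end{lemma}

Let $\xi_0,\xi_1,\dots$ be independent standard cylindrical Gaussian vectors on
$H$. We define them on a product extension of $\Omega$, so that they are
independent of $W$. The \emph{backward chain} is
\begin{equation}\label{chain}
h_0=P^*\xi_0,\qquad g_m=P^*h_{m-1},\qquad
h_m=P^*g_m+\sqrt\delta\,P^*R(g_m)\xi_m,\qquad m\ge1 .
\end{equation}
The operators $P^*$ and $P^*R(g_m)$ are Hilbert--Schmidt. Hence $h_m\in H$ and
$g_m\in E^*$. The chain does not depend on the initial data.

\begin{lemma}\label{dual}
We have $\E g_m=0$ and $\E|g_m|^2\le C/t_m$, where $C=C(k,T)$.
\end{lemma}

\begin{proof}
Iterating \eqref{chain} gives
\[
g_m=S(t_m)^*\xi_0+\sqrt\delta\sum_{j=1}^{m-1}S(t_{m-j})^*R(g_j)\xi_j .
\]
The summands are martingale differences. So $\E g_m=0$, and by \eqref{fw} and
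\eqref{bw},
\[
\E|g_m|^2\le k_m^2+\delta\sum_{j=1}^{m-1}k_{m-j}^2\,\E|g_j|^2 .
\]
These numbers are finite by induction, and Lemma \ref{volterra} (ii) applies.
\end{proof}

\subsection{The comparison inequality}

\begin{proposition}\label{compare}
For every finite nonempty $K\subset H$ and every $n$,
\[
\E\,w\big(Y_n(K)\big)\le\E\max_{x\in K}\ip x{g_n}
+L_F\,\delta\sum_{j=1}^{n-1}\E|g_{n-j}|\ \E\diam Y_j(K).
\]
\end{proposition}

\begin{proof}
For $1\le j\le n$ we put
\[
I_j=\E\max_{x\in K}\ip{V^x_j}{h_{n-j}} .
\]
Given $W$, the family $\ip{V^x_n}{h_0}$, $x\in K$, is centered Gaussian with
covariance $\ip{Y^x_n}{Y^y_n}$. Moreover $\ip{Px}{h_{n-1}}=\ip x{g_n}$. Hence
\begin{equation}\label{ends}
I_n=\E\,w\big(Y_n(K)\big),\qquad I_1=\E\max_{x\in K}\ip x{g_n}.
\end{equation}
We compare $I_{j+1}$ with $I_j$, for $1\le j<n$. Put $m=n-j$. By \eqref{scheme}
and \eqref{chain},
\begin{align*}
\ip{V^x_{j+1}}{h_{m-1}}&=\ip{Y^x_j}{g_m}+\delta\ip{F(Y^x_j)}{g_m}+\zeta_x,
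&\zeta_x&=\ip{P\sigma(Y^x_j)\Delta_jW}{h_{m-1}},\\
\ip{V^x_j}{h_m}&=\ip{Y^x_j}{g_m}+\eta_x,
&\eta_x&=\sqrt\delta\,\ip{V^x_j}{P^*R(g_m)\xi_m}.
\end{align*}
Let $\mathcal G$ be the $\sigma$--algebra generated by $(W_s)_{s\le t_j}$ and
$\xi_0,\dots,\xi_{m-1}$. The vectors $V^x_j$, $Y^x_j$, $h_{m-1}$ and $g_m$ are
$\mathcal G$--measurable, while $\Delta_jW$ and $\xi_m$ are independent of
$\mathcal G$. So, given $\mathcal G$, both $\zeta$ and $\eta$ are centered
Gaussian families. By \eqref{bw},
\begin{align*}
\E\big[(\zeta_x-\zeta_y)^2\mid\mathcal G\big]
&=\delta\,\big|(\sigma(Y^x_j)-\sigma(Y^y_j))^*g_m\big|^2\\
&\le\delta\,\big|R(g_m)^*(Y^x_j-Y^y_j)\big|^2
=\E\big[(\eta_x-\eta_y)^2\mid\mathcal G\big].
\end{align*}
We apply Theorem \ref{SF} (i) conditionally on $\mathcal G$ and obtain
\begin{equation}\label{onestep}
\E\max_{x\in K}\big(\ip{Y^x_j}{g_m}+\zeta_x\big)\le I_j .
\end{equation}
To treat the drift, fix $x_0\in K$. For all $x\in K$,
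\[
\ip{F(Y^x_j)}{g_m}\le\ip{F(Y^{x_0}_j)}{g_m}+L_F\,|g_m|\,\diam Y_j(K).
\]
The vector $g_m$ is centered and independent of $W$. Together with
\eqref{onestep}, this gives
\[
I_{j+1}\le I_j+L_F\,\delta\ \E|g_{n-j}|\ \E\diam Y_j(K).
\]
We sum over $j$ and use \eqref{ends}.
\end{proof}

\subsection{Proof of the sufficiency}\label{sub:suff}

\begin{proof}[Proof of Theorem \ref{width}]
\step{I}{The estimate \eqref{widthbound}}
Let $K$ be finite and put $u_n=\E\,w(Y_n(K))<\infty$. Since $g_n$ is centered,
we have $\E\max_{x\in K}\ip x{g_n}\le\diam K\ \E|g_n|$. By Proposition
\ref{compare}, Lemma \ref{dual} and \eqref{wdiam},
\[
u_n\le C\,t_n^{-1/2}\diam K+CL_F\,\delta\sum_{j=1}^{n-1}t_{n-j}^{-1/2}\,u_j .
\]
Lemma \ref{volterra} (iii) gives $u_n\le C\,t_n^{-1/2}\diam K$, with $C$
independent of $\delta$ and $K$. We now take $\delta=t/n$ and let $n\to\infty$.
For finite families we have
$|w(\{x_i\})-w(\{y_i\})|\le\sum_i|x_i-y_i|$. So Lemma \ref{euler} yields
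\eqref{widthbound} for finite $K$. The countable case follows by monotone
convergence.

\step{II}{Construction of a compact version}
Fix $t\in(0,T]$ and a countable dense set $D\subset H$. For an open ball $B$,
let $\Gamma(B,\omega)$ be the closure of $\{X^y_t(\omega):y\in D\cap B\}$. By
Step I, there is an almost sure event $\Omega'$ on which $\Gamma(B(0,n))$ has
finite width for every $n$. By Theorem \ref{SF} (ii), all the sets $\Gamma(B)$
are compact on $\Omega'$. Hence
\[
\Gamma(x,\omega)=\bigcap_{n\ge1}\Gamma\big(B(x,1/n),\omega\big)\ne\emptyset,
\qquad x\in H,\ \omega\in\Omega'.
\]
The map $y\mapsto X^y_t$ is continuous in $L^2(\Omega;H)$. Therefore, for each
$x$, we have $X^x_t\in\Gamma(x,\cdot)$ almost surely.

For $\omega\in\Omega'$ we set $\widetilde X(\omega,x)=X^x_t(\omega)$ if this
point lies in $\Gamma(x,\omega)$. Otherwise we let $\widetilde X(\omega,x)$ be
any point of $\Gamma(x,\omega)$. Outside $\Omega'$ we set $\widetilde X=0$.
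Since $\mathcal F$ is complete, this defines a version.

On $\Omega'$ we have $\widetilde X(\omega,B)\subset\Gamma(B,\omega)$ for every
open ball $B$. This gives Point 1 of Definition \ref{version}. For fixed $x$,
the diameters of $\Gamma(B(x,1/n))$ decrease with $n$. By \eqref{wdiam} and
\eqref{widthbound} their expectations tend to zero. So they tend to zero almost
surely, which gives Point 2.
\end{proof}

By Lemma \ref{examples} (i), this proves the implication (a)$\Rightarrow$(b) in
Theorem \ref{criterion}. The implication (b)$\Rightarrow$(c) is obvious.

\subsection{Proof of the necessity}

It remains to prove (c)$\Rightarrow$(a). Suppose that (a) fails. By the
semigroup property, $\int_0^t\|S(s)\|_2^2\,ds=\infty$ for every $t>0$. As in
Skorokhod's example \cite{Sk}, a linear equation is enough to violate (c).

Fix a unit vector $e\in H$, and choose $t\in(0,1]$ such that
$\ip{S(s)e}e\ge\frac12$ for $s\le t$. Take $U=H$, $F=0$ and
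$\sigma(x)u=\ip xu\,e$. The map $\sigma$ is linear and $\|\sigma(x)\|_2=|x|$.
The solution is $X^x_s=S(s)x+N^x_s$, where
\[
N^x_s=\int_0^sS(s-r)e\ \ip{X^x_r}{dW_r}.
\]
By the Burkholder--Davis--Gundy and Minkowski inequalities, for $s\le t$,
\[
\|N^x_s\|_{L^4}^2\le C\int_0^s\big(|S(r)x|^2+\|N^x_r\|_{L^4}^2\big)\,dr .
\]
Gronwall's lemma gives $\|N^x_t\|_{L^4}^2\le C_0\int_0^t|S(r)x|^2\,dr$, with
$C_0$ independent of $x$.

Let $(e_l)$ be an orthonormal basis of $H$. Put $\zeta_l=\ip{N^{e_l}_t}e$ and
$\rho_l=\int_0^t|S(r)e_l|^2\,dr$, so that $\sum_l\rho_l=\infty$. Since
$\E X^x_r=S(r)x$, the It\^o isometry and Jensen's inequality yield
\[
\E\zeta_l^2=\int_0^t\ip{S(t-r)e}e^2\ \E|X^{e_l}_r|^2\,dr\ge\frac{\rho_l}4 .
\]
Hence the sums $\Sigma_n=\sum_{l\le n}\zeta_l^2$ satisfy $\E\Sigma_n\to\infty$
and
\[
\|\Sigma_n\|_{L^2}\le\sum_{l\le n}\|\zeta_l\|_{L^4}^2\le4C_0\,\E\Sigma_n .
\]
By the Paley--Zygmund inequality,
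$\PP(\Sigma_n\ge\frac12\E\Sigma_n)\ge(8C_0)^{-2}$ for all $n$. Therefore
$\sum_l\zeta_l^2=\infty$ with positive probability. On the other hand
$\sum_l\ip{S(t)e_l}e^2=|S(t)^*e|^2<\infty$. So
$\sum_l\ip{X^{e_l}_t}e^2=\infty$ with positive probability.

Let $D$ be the set of finite rational combinations of the $e_l$ which lie in
the unit ball. By linearity and uniqueness, almost surely
$X^x_t=\sum_l\ip x{e_l}X^{e_l}_t$ for all $x\in D$. Consequently,
\[
\sup_{x\in D}\ip{X^x_t}e=\Big(\sum_l\ip{X^{e_l}_t}e^2\Big)^{1/2}=\infty
\]
with positive probability. Every version agrees almost surely with $X_t$ on the
countable set $D$. Hence (c) fails, and Theorem \ref{criterion} is proved.
\qed

\appendix

\section{Proof of Lemma \ref{volterra}}\label{ap:volterra}

For $\nu>0$ put $\tilde u_n=e^{-\nu t_n}u_n$ and $\kappa_n=e^{-\nu t_n}k_n^2$.
Choose $\nu$ so large that $(1+c)\int_0^Te^{-\nu s}k(s)^2\,ds\le\frac14$. Since
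$k$ is nonincreasing,
\[
(1+c)\,\delta\sum_n\kappa_n\le\tfrac14,\qquad t_n\kappa_n\le\tfrac14 .
\]
In each case it is enough to prove the claimed bound for $\tilde u_n$.

(i) We have $\max_n\tilde u_n\le\rho+\frac14\max_n\tilde u_n$.

(ii) We have $\tilde u_n\le\kappa_n+\delta\sum_{j<n}\kappa_{n-j}\tilde u_j$.
Summing over $n$ gives $\delta\sum_n\tilde u_n\le\frac13$. We now multiply the
inequality by $t_n=t_{n-j}+t_j$ and find
\[
t_n\tilde u_n\le\tfrac14+\tfrac14\cdot\tfrac13+\tfrac14\max_jt_j\tilde u_j .
\]
Hence $\max_nt_n\tilde u_n\le\frac49$.

(iii) Splitting the sum at $n/2$ shows that
$\sum_{j=1}^{n-1}(n-j)^{-3/4}j^{-1/2}\le c_0n^{-1/4}$, with a universal $c_0$.
Put $v=\max_nt_n^{1/2}\tilde u_n$. Since $e^{-r}\le r^{-1/4}$ for $r>0$,
\[
t_n^{1/2}\tilde u_n
\le\rho+c\,v\,\nu^{-1/4}\,t_n^{1/2}\,\delta\sum_{j=1}^{n-1}t_{n-j}^{-3/4}t_j^{-1/2}
\le\rho+c\,c_0\,(T/\nu)^{1/4}\,v .
\]
For $\nu$ large, depending only on $c$ and $T$, this gives $v\le2\rho$. \qed

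\section{Proof of Lemma \ref{euler}}\label{ap:euler}

We omit the superscript $x$. By \eqref{scheme},
\[
Y_n=S(t_n)x+\sum_{j=1}^{n-1}S(t_n-t_j)\big(\delta F(Y_j)+\sigma(Y_j)\Delta_jW\big).
\]
Let $\bar Y_n$ be the right--hand side with $X_{t_j}$ in place of $Y_j$. By
\eqref{fw}, which also gives $\|S(t)\|\le k(t)$,
\[
\E|Y_n-\bar Y_n|^2\le C\,\delta\sum_{j=1}^{n-1}k_{n-j}^2\,\E|Y_j-X_{t_j}|^2 .
\]
By Lemma \ref{volterra} (i), it is enough to show that
$\max_n\E|\bar Y_n-X_{t_n}|^2\to0$.

We compare the stochastic integrals in $\bar Y_n$ and in \eqref{mild}. The
interval $[0,\delta)$ contributes at most $C\int_0^\delta k^2$ to the second
moment of the difference. For $s\in[t_j,t_{j+1})$ with $1\le j<n$, the
difference of the integrands is
\[
S(t_n-t_j)\big(\sigma(X_{t_j})-\sigma(X_s)\big)
+\big(S(s-t_j)-I\big)S(t_n-s)\sigma(X_s).
\]
The first term contributes at most
$2\int_0^Tk^2\cdot\sup_{|s-s'|\le\delta}\E|X_s-X_{s'}|^2$, which tends to zero.
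The second term contributes at most $2\int_0^T\chi_\delta(r)\,dr$, where
\[
\chi_\delta(r)=\sup_{s\le T,\ \varepsilon\le\delta}
\E\big\|(S(\varepsilon)-I)S(r)\sigma(X_s)\big\|_2^2\le C\,k(r)^2 .
\]
For fixed $r>0$ the set $\{S(r)\sigma(X_s):s\le T\}$ is compact in
$L^2(\Omega;\mathcal L_2(U,H))$, by \eqref{fw} and the mean square continuity
of $X$. On this space $S(\varepsilon)\to I$ strongly, and hence uniformly on
compact sets. So $\chi_\delta(r)\to0$, and dominated convergence applies.

All these bounds are uniform in $n$. The drift integrals are treated in the
same way, using the Cauchy--Schwarz inequality in place of the It\^o isometry.
\qed

\end{document}
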